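\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mS{\mathbb{S}}
\def\N{\mathbb{N}}
\def\t{\otimes}
\def\ra{\rightarrow}
\def\ve{\varepsilon}
\def\v{\varphi}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\gr{\mathfrak{r}}
\def\CC{\mathcal{C}}
\def\pd{{\rm pd}}
\def\fd{{\rm fd}}
\def\hht{{\rm ht}}
\def\cht{{\rm cht}}
\def\GK{{\rm GK}}
\def\End{{\rm End}}
\newcommand{\id}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the structure theorem for the algebra of one-sided inverses of a polynomial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mS_n$ be the $n$th tensor power of $K\langle x,y\mid yx=1\rangle$, where $K$ is any field. Bavula showed that this non-Noetherian algebra is central, prime and catenary, that its ideals commute and satisfy the a.c.c., and that it has classical Krull dimension $2n$ and weak and global dimension $n$. He also classified its prime ideals, idempotent ideals and simple modules. We give a short proof of all of this. Each ideal of $\mS_n$ is replaced by $2^n$ ideals of Laurent polynomial algebras, in a way that preserves products and detects inclusions. The global dimension is bounded by applying the characteristic sequence of a linear map twice.

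$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item An ideal of $\mS_n$ is determined by its components.
\item The simple $\mS_n$-modules.
\item Prime ideals of $\mS_n$ and their chains.
\item The Noetherian factor algebras of $\mS_n$.
\item The homological dimensions of $\mS_n$.
\item The lattice of idempotent ideals of $\mS_n$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper $K$ is an arbitrary field, algebras are associative unital $K$-algebras, and $\t=\t_K$. Unless stated otherwise, modules are left modules and ideals are two-sided. We put $[n]:=\{1,\ldots,n\}$, and $N':=[n]\setminus N$ for $N\subseteq[n]$.

\medskip

{\it Definition}, \cite{Bav}. For $n\geq1$, the {\em algebra of one-sided inverses} of $P_n:=K[x_1,\ldots,x_n]$ is
$$\mS_n:=\bigotimes_{i=1}^nK\langle x_i,y_i\mid y_ix_i=1\rangle .$$
It acts on $P_n$: the element $x_i$ acts by multiplication, and $y_i$ sends a monomial $x^\alpha$ to $x^\alpha/x_i$ if $\alpha_i>0$ and to $0$ otherwise.

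\medskip

By the {\em structure theorem} we mean the whole list of main results of \cite{Bav}, which we regroup as follows. The numbers refer to the proofs below.

\begin{itemize}
\item (Corollary \ref{acc}) {\em Multiplication of ideals of $\mS_n$ is commutative, and ascending chains of ideals stabilize.}
\item (Lemma \ref{sand}, Corollaries \ref{acc} and \ref{centre}) {\em $\mS_n$ is prime with centre $K$, and its nonzero ideals are essential on both sides. An algebra $A$ is prime iff $\mS_n\t A$ is.}
\item (Theorem \ref{simple}, Corollary \ref{centre}) {\em The simple modules $V$ form an explicit list and have distinct annihilators; only $P_n$ is faithful. The Gelfand--Kirillov dimension $\GK(V)$ takes the values $0,\ldots,n$, and $\End(V)$ is a field whose degree over $K$ is the multiplicity of $V$.}
\item (Theorem \ref{spec}) {\em The prime and the maximal ideals form explicit lists. Every ideal $I\neq\mS_n$ has a finite nonzero number of minimal primes.}
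\item (Theorem \ref{cat}) {\em $\mS_n$ is catenary of classical Krull dimension $2n$. The height and co-height of a prime are given by explicit formulae and add up to $2n$. Exactly $n$ primes have height one.}
\item (Theorem \ref{noeth}) {\em $\mS_n/I$ is Noetherian on either side iff every height one prime lies in $I$. In particular, $\mS_n$ is Noetherian on neither side.}
\item (Theorem \ref{gldim}) {\em The weak, left global and right global dimensions of $\mS_n$ equal $n$, and $\pd(V)=n-\GK(V)$ for every simple module $V$.}
\item (Theorem \ref{idem}, Corollary \ref{idemprime}) {\em The idempotent ideals form a distributive lattice whose size is the $n$th Dedekind number. Each of them, other than $\mS_n$, is uniquely a product, and uniquely an intersection, of incomparable idempotent primes. A prime is idempotent iff it lies in every maximal ideal iff it is a sum of height one primes.}
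\end{itemize}

{\bf Earlier proofs}. The algebra $\mS_1$ was studied by Jacobson \cite{Jac} and Gerritzen \cite{Ger}. In \cite{Bav} the case $n=1$ is worked out first, and then the a.c.c., the commutativity, the simple modules, the primes, the global dimension and the idempotent ideals each get an induction of their own. The induction for the primes changes the ground field, either to $K(x_n)$ or to a finite extension. The one for the global dimension uses the algebraic closure, a localization and transfinite filtrations of torsion modules.

Later work gives other routes to parts of the theorem. Rigby and van den Hove \cite{RH} show that an ideal of the Steinberg algebra of a Hausdorff ample groupoid is determined by ideals in the group algebras of the isotropy groups, and they deduce results on commutativity of ideals. The algebra $\mS_n$ is such a Steinberg algebra, and the components defined below are a concrete form of their invariants. Their proof rests on Steinberg's theory of disintegration and induced ideals.

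The algebra $\mS_1$ is also known to have Hochschild dimension at most one. This is a case of a theorem of Chen, Li and Wang \cite{CLW} on Leavitt path algebras, and it implies ${\rm gldim}(\mS_n)\leq n$. The formula ${\rm l.gldim}(\mS_n(A))={\rm l.gldim}(A)+n$, for a coefficient ring $A$, is the subject of \cite{BavSyz}; see the remark after Proposition \ref{step}.

\medskip

{\bf The present proof}. All the ideal theory, and the completeness of the list of simple modules, is read off from Theorem \ref{main}. That theorem writes every ideal as an intersection of $2^n$ standard ideals. Its proof needs only the extraction of a lowest coefficient and the modular law, and it replaces five of the six inductions above. The sixth is replaced by Proposition \ref{step}. No groupoids, Hochschild cohomology, changes of field or transfinite arguments occur. For the bound ${\rm gldim}(\mS_n)\leq n$ alone the saving over the route through Hochschild dimension is small. The main saving is in the rest of the theorem.

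Several ingredients are borrowed. Lemma \ref{sand}.(1,2) extends \cite[Lemma 2.6]{Bav}, with a shorter proof. The one-variable step in Theorem \ref{main}.(2) is observed, for equality of ideals, in the proof of \cite[Theorem 2.8]{Bav}. The use of Laurent polynomials to bound the weak dimension from below also comes from \cite{Bav}. The idempotents in Section \ref{secN} are Jacobson's. Cutting a simple module down by an idempotent is a standard device \cite[\S6.2]{Green}, and the characteristic sequence is the classical tool for Hilbert's Syzygy Theorem. All of these ingredients are proved below.

Besides elementary ring theory and homological algebra, we quote only the following textbook facts on a Laurent polynomial algebra $L$ in $d$ variables over $K$; see \cite[Chapters 4, 13 and 19]{Eis}.
\begin{enumerate}
\item[(L1)] $L$ is a Noetherian domain, so its only idempotent ideals are $0$ and $L$. Its maximal ideals have finite codimension and zero intersection.
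\item[(L2)] $L$ is catenary, and $\hht(\gq)=d-\cht(\gq)=d-{\rm tr.deg}_K(L/\gq)$ for each prime $\gq$. Hence maximal ideals have height $d$, and a prime extends to a prime of the same height when Laurent variables are adjoined.
\item[(L3)] For each maximal ideal $\gm$, the flat dimension $\fd_L(L/\gm)$ is $d$.
\end{enumerate}

\section{An ideal of $\mS_n$ is determined by its components}

In this section we attach commutative ideals to each ideal of $\mS_n$ and recover the ideal from them (Theorem \ref{main}).

\medskip

{\bf The constant term}. Put $e_i:=1-x_iy_i$ and $e:=e_1\cdots e_n$. These are idempotents, and $e_ix_i=y_ie_i=0$. On $P_n$ the element $e$ is the projection onto the constants, so $e\neq0$. Let $F_n:=\mS_ne\mS_n$. Multi-indices, and pairs of them, are ordered coordinatewise.

Let $A$ be an algebra. Every $a\in\mS_n\t A$ is a finite sum $\sum x^\gamma y^\delta\t a_{\gamma\delta}$. We have $ey^\alpha x^\gamma=0$ unless $\gamma\leq\alpha$, and $y^\delta x^\beta e=0$ unless $\delta\leq\beta$. Therefore
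\begin{equation}\label{low}
ey^\alpha ax^\beta e=e\t a_{\alpha\beta}\quad\text{provided that }a_{\gamma\delta}=0\text{ for all }(\gamma,\delta)<(\alpha,\beta).
\end{equation}
In particular, the monomials $x^\gamma y^\delta$ form a basis of $\mS_n$. The {\em constant term} $\ve(a):=a_{00}$ satisfies
\begin{equation}\label{corner}
eae=e\t\ve(a).
\end{equation}
The map $\ve:\mS_n\t A\ra A$ is a homomorphism of $A$-bimodules, so it takes ideals to ideals.

\begin{lemma}\label{sand}
Let $I$ and $J$ be ideals of $\mS_n\t A$.
\begin{enumerate}
\item $F_n\t\ve(I)\subseteq I\subseteq\mS_n\t\ve(I)$.
\item $\ve(IJ)=\ve(I)\ve(J)$.
\item $\mS_n\t A$ is prime iff $A$ is prime.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The first inclusion follows from (\ref{corner}). Suppose that $a\in I$ has a coefficient $a_{\alpha\beta}\notin\ve(I)$, and choose $(\alpha,\beta)$ minimal. By (\ref{low}) and (\ref{corner}), applied over $A/\ve(I)$, this coefficient is congruent modulo $\ve(I)$ to $\ve(y^\alpha ax^\beta)\in\ve(I)$, a contradiction.

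2. Apply $\ve$ to the inclusions $e\t\ve(I)\ve(J)\subseteq IJ\subseteq\mS_n\t\ve(I)\ve(J)$ given by statement 1.

3. By statement 1, $I=0$ iff $\ve(I)=0$. Hence $IJ=0$ iff $\ve(I)\ve(J)=0$. Finally, every ideal $\gb$ of $A$ equals $\ve(\mS_n\t\gb)$. $\Box$

\medskip

{\bf The components of an ideal}. For $N\subseteq[n]$, let $\mS_N$ be the subalgebra generated by the $x_i,y_i$ with $i\in N$. Let $P_N$ and $L_N$ be the polynomial and Laurent polynomial algebras in the $x_i$, $i\in N$. For $N=\emptyset$ all three are $K$. The substitution $y_i\mapsto x_i^{-1}$, $i\in N$, defines an algebra epimorphism
$$\pi_N:\mS_n\ra\mS_{N'}\t L_N,$$
whose kernel $\ga_N$ is generated by the $e_i$, $i\in N$. Following $\pi_N$ by the constant term map, with $A=L_N$, we get a linear surjection $\v_N:\mS_n\ra L_N$. (If $N'=\emptyset$, the constant term map is the identity and Lemma \ref{sand} is trivial.)

\medskip

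{\it Definition}. The {\em components} of an ideal $I$ of $\mS_n$ are the ideals $I_N:=\v_N(I)$ of the algebras $L_N$. The {\em standard ideal} attached to an ideal $\gb$ of $L_N$ is
$$\id{N}{\gb}:=\pi_N^{-1}(\mS_{N'}\t\gb).$$

Thus $\mS_n/\id{N}{\gb}\simeq\mS_{N'}\t(L_N/\gb)$ and $\id{N}{0}=\ga_N$. If $\gb\neq L_N$, then the ideal $I=\id{N}{\gb}$ determines the pair $(N,\gb)$:
\begin{equation}\label{recover}
N=\{i\mid e_i\in I\},\qquad\gb=I_N.
\end{equation}

\begin{theorem}\label{main}
Let $I$ and $J$ be ideals of $\mS_n$.
\begin{enumerate}
\item $(IJ)_N=I_NJ_N$ for all $N$.
\item $I\subseteq J$ iff $I_N\subseteq J_N$ for all $N$.
\item $I\subseteq\id{N}{\gb}$ iff $I_N\subseteq\gb$.
\item $I=\bigcap_{N\subseteq[n]}\id{N}{I_N}$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1 and 3. Apply Lemma \ref{sand} to $\pi_N(I)$ and $\pi_N(J)$.

2. Only `if' needs proof. First let $I,J$ be ideals of $\mS_1\t A$, for any algebra $A$, and let $\pi:\mS_1\t A\ra K[x^{\pm1}]\t A$ be the epimorphism with kernel $F_1\t A$. If $\pi(I)\subseteq\pi(J)$ and $\ve(I)\subseteq\ve(J)$, then Lemma \ref{sand}.(1) and the modular law give
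$$I\subseteq(J+F_1\t A)\cap(\mS_1\t\ve(J))=J+F_1\t\ve(J)=J.$$
So both $\pi$ and $\ve$ take ideals to ideals, and a non-inclusion of ideals survives at least one of them.

Now let $I\not\subseteq J$ in $\mS_n$. Apply $\pi$ or $\ve$ to each of the $n$ tensor factors in turn, always choosing a map under which the non-inclusion survives. The composite is $\v_N$, where $N$ is the set of factors at which $\pi$ was chosen. Hence $I_N\not\subseteq J_N$.

4. Let $J$ be the intersection. By statement 3, $I\subseteq J$ and $J_N\subseteq I_N$ for all $N$. By statement 2, $J\subseteq I$. $\Box$

\begin{corollary}\label{acc}
\begin{enumerate}
\item $IJ=JI$ for any two ideals of $\mS_n$, and every ascending chain of ideals stabilizes.
\item Every prime ideal of $\mS_n$ is standard.
\item $\mS_n$ is prime, and each nonzero ideal is essential as a left and as a right ideal.
\end{enumerate}
\end{corollary}

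{\it Proof}. 1. The $2^n$ algebras $L_N$ are commutative and Noetherian. Use Theorem \ref{main}.(1,2).

2. A prime that is a finite intersection of ideals contains their product, so it equals one of them. Use Theorem \ref{main}.(4).

3. Take $A=K$ in Lemma \ref{sand}.(3). If $I$ is a nonzero ideal and $U$ a nonzero left ideal, then $0\neq IU\subseteq I\cap U$. The same argument applies on the right. $\Box$

\section{The simple $\mS_n$-modules}

In this section the simple modules and their invariants are determined. For $N\subseteq[n]$ and a maximal ideal $\gm$ of $L_N$, let
$$V(N,\gm):=P_{N'}\t(L_N/\gm),$$
on which $\mS_n$ acts through $\pi_N$. Growth is measured by the filtration $\{\mS_{n,\leq d}\}$ of $\mS_n$ by total degree in the generators.

\begin{theorem}\label{simple}
\begin{enumerate}
\item $V(N,\gm)$ is simple. Its annihilator is $\id{N}{\gm}$, and its endomorphism algebra is $L_N/\gm$, a finite field extension of $K$.
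\item Every simple $\mS_n$-module is isomorphic to exactly one $V(N,\gm)$.
\item $V(N,\gm)$ has Gelfand--Kirillov dimension $n-|N|$ and multiplicity $\dim_K(L_N/\gm)$.
\end{enumerate}
\end{theorem}

{\it Proof}. Given $N$, put $f:=\prod_{i\in N'}e_i$. By (\ref{corner}), $\pi_N(faf)=f\t\v_N(a)$ for all $a\in\mS_n$.

1. View $V=V(N,\gm)$ as the polynomial ring in the $x_i$, $i\in N'$, over the field $k:=L_N/\gm$. Then $fV=k$. If $x^\beta$ is a monomial of largest degree occurring in $v\neq0$, then $y^\beta v$ is a nonzero element of $k$, and so generates $V$. Thus $V$ is simple. An endomorphism is determined by its value at $1$, which lies in $fV=k$, and multiplication by any element of $k$ is an endomorphism. The annihilator $I$ contains $\id{N}{\gm}$. For $a\in I$ we have $0=faf\cdot1=\v_N(a)+\gm$, so $I\subseteq\id{N}{\gm}$ by Theorem \ref{main}.(3).

2. Let $V$ be simple. Its annihilator is prime, hence equal to some $\id{N}{\gb}$ with $\gb\neq L_N$. So $V$ is a module over $\mS_{N'}\t L_N$, and $fV\neq0$. For $0\neq v\in fV$ we have $fV=f\mS_nfv=L_Nv$. Therefore $fV$ is a simple $L_N$-module, say $fV\simeq L_N/\gm$. Since $y_if=0$ for $i\in N'$, the map
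$$P_{N'}\t fV\ra V,\qquad x^\alpha\t v\mapsto x^\alpha v,$$
is a homomorphism. It is nonzero and both modules are simple, so it is an isomorphism. Uniqueness follows from statement 1 and (\ref{recover}).

3. Choose $c$ with $k\subseteq\mS_{n,\leq c}\cdot1$. The space $\mS_{n,\leq d}\cdot1$ consists of polynomials of degree at most $d$ and contains all those of degree at most $d-c$. So its dimension is asymptotic to $\dim_K(k)\,d^s/s!$, where $s=|N'|$. $\Box$

\begin{corollary}\label{centre}
Non-isomorphic simple $\mS_n$-modules have distinct annihilators, and $P_n$ is the unique faithful one. The centre of $\mS_n$ is $K$.
\end{corollary}

{\it Proof}. Use (\ref{recover}), and note that $P_n=V(\emptyset,0)$ has annihilator $\id{\emptyset}{0}=0$. A central element acts on this faithful module as an endomorphism, that is, as a scalar. $\Box$

\section{Prime ideals of $\mS_n$ and their chains}

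In this section we describe the ordered set of primes (Theorem \ref{spec}) and show that it has a rank function (Theorem \ref{cat}). For $M\subseteq N$ we regard $L_M$ as a subalgebra of $L_N$.

\begin{theorem}\label{spec}
\begin{enumerate}
\item The primes of $\mS_n$, listed without repetition, are the ideals $\id{N}{\gq}$, where $N\subseteq[n]$ and $\gq$ is a prime of $L_N$.
\item For two primes, $\id{M}{\gr}\subseteq\id{N}{\gq}$ iff $M\subseteq N$ and $\gr\subseteq\gq$.
\item The maximal ideals of $\mS_n$ are the $\id{[n]}{\gm}$ with $\gm$ maximal in $L_{[n]}$.
\item Every ideal $I\neq\mS_n$ has a finite nonzero number of minimal primes.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. By Lemma \ref{sand}.(3), $\mS_{N'}\t(L_N/\gb)$ is prime iff $\gb$ is a prime ideal. Now use Corollary \ref{acc}.(2) and (\ref{recover}).

2. The ideal $\id{M}{\gr}$ is generated by the $e_i$, $i\in M$, and the preimage of $\gr$ in $\mS_M$. These $e_i$ lie in $\id{N}{\gq}$ iff $M\subseteq N$. In that case $\pi_N$ maps the preimage of $\gr$ onto $1\t\gr$, which lies in $\mS_{N'}\t\gq$ iff $\gr\subseteq\gq$.

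3. By statement 2, the listed primes are pairwise incomparable, and any prime $\id{N}{\gq}$ lies in one of them: take $\gm\supseteq\gq L_{[n]}$.

4. By Theorem \ref{main}.(3), the primes over $I$ are the $\id{N}{\gq}$ with $\gq\supseteq I_N$. There is at least one, as $I\neq\mS_n$. Each of them contains one of the finitely many for which $\gq$ is minimal over $I_N$. $\Box$

\begin{theorem}\label{cat}
\begin{enumerate}
\item $\mS_n$ is catenary: every saturated chain of primes from $\gp$ to $\gp'$ has length $\hht(\gp')-\hht(\gp)$.
\item The prime $\gp=\id{N}{\gq}$ has height $|N|+\hht(\gq)$ and co-height $2n-\hht(\gp)=2|N'|+\cht(\gq)$.
\item $\mS_n$ has classical Krull dimension $2n$, and its height one primes are $\ga_{\{1\}},\ldots,\ga_{\{n\}}$.
\end{enumerate}
\end{theorem}

{\it Proof}. Put $h(\id{N}{\gq}):=|N|+\hht(\gq)\leq2n$. Let $\gp=\id{M}{\gr}\subsetneq\gp'=\id{N}{\gq}$ be primes. If $M\neq N$, choose $i\in N\setminus M$ and put $\gp_1:=\id{M\cup\{i\}}{\gr L_{M\cup\{i\}}}$. If $M=N$, put $\gp_1:=\id{N}{\gr_1}$, where $\gr_1$ follows $\gr$ in a saturated chain from $\gr$ to $\gq$. In both cases Theorem \ref{spec}.(2) and (L2) give
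$$\gp\subsetneq\gp_1\subseteq\gp',\qquad h(\gp_1)=h(\gp)+1.$$
Since $h$ is bounded, repetition of this step reaches $\gp'$. So $h$ is strictly increasing, and it increases by exactly $1$ between adjacent primes. Thus every saturated chain from $\gp$ to $\gp'$ has length $h(\gp')-h(\gp)$. Finally, $h$ is $0$ at the zero ideal and $2n$ at every maximal ideal. All three statements follow. $\Box$

\section{The Noetherian factor algebras of $\mS_n$}\label{secN}

This section deals with the one-sided chain conditions. Note that $\ga_{[n]}$ is the sum of the height one primes.

\begin{theorem}\label{noeth}
For an ideal $I$ of $\mS_n$, each of the following is equivalent to $\ga_{[n]}\subseteq I$: the algebra $\mS_n/I$ is left Noetherian; it is right Noetherian; it is commutative. In particular, $\mS_n$ has none of these properties.
\end{theorem}

{\it Proof}. If $\ga_{[n]}\subseteq I$, then $\mS_n/I$ is a factor algebra of $L_{[n]}$. Otherwise $e_i=y_ix_i-x_iy_i\notin I$ for some $i$, so $\mS_n/I$ is not commutative. The elements $x_i^ke_iy_i^k$, $k\geq0$, are orthogonal idempotents, and none lies in $I$ because $y_i^k(x_i^ke_iy_i^k)x_i^k=e_i$. Their images generate an infinite direct sum of nonzero left ideals of $\mS_n/I$, and one of nonzero right ideals. $\Box$

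\section{The homological dimensions of $\mS_n$}

In this section we show that each tensor factor $\mS_1$ raises projective dimension by at most one (Proposition \ref{step}), and that the resulting bounds are attained on simple modules (Theorem \ref{gldim}).

The {\em characteristic sequence} of a linear map $T:V\ra V$ is
\begin{equation}\label{char}
0\ra K[t]\t V\stackrel{d}{\ra}K[t]\t V\stackrel{\mu}{\ra}V\ra0,
\end{equation}
where $d(t^i\t v)=t^i\t Tv-t^{i+1}\t v$ and $\mu(t^i\t v)=T^iv$. It is exact: $d$ raises the degree in $t$ by one, $\mu d=0$, and each element $w$ is congruent to $1\t\mu(w)$ modulo the image of $d$.

\begin{proposition}\label{step}
Let $A$ be an algebra and $R:=\mS_1\t A$. Then $\pd_R(V)\leq\pd_A(V)+1$ for every $R$-module $V$.
\end{proposition}

{\it Proof}. Write $x,y,e$ for $x_1,y_1,e_1$, and let $m:=\pd_A(V)$. For $T=y$, the sequence (\ref{char}) is a sequence of $A[y]$-modules whose first two terms are $A[y]\t_AV$. Hence $\pd_{A[y]}(V)\leq m+1$.

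Next consider the $R$-homomorphisms
\begin{equation}\label{seq}
0\ra Re\t_AV\stackrel{d}{\ra}R\t_{A[y]}V\stackrel{\mu}{\ra}V\ra0,\qquad d(r\t v)=r\t xv,\quad\mu(r\t v)=rv.
\end{equation}
We have $Re=\bigoplus_{i\geq0}x^ieA$ and $R=\bigoplus_{i\geq0}x^iA[y]$, free right modules over $A$ and $A[y]$ respectively. Since $yx=1$,
$$d(x^ie\t v)=(x^i-x^{i+1}y)\t xv=x^i\t xv-x^{i+1}\t v.$$
So, as a sequence of vector spaces, (\ref{seq}) is (\ref{char}) for $T=x$, and it is exact.

The functors $Re\t_A-$ and $R\t_{A[y]}-$ are exact. They preserve projectives, because $Re$ and $R$ are projective left $R$-modules. So the first two terms of (\ref{seq}) have projective dimension at most $m$ and $m+1$ respectively, whence $\pd_R(V)\leq m+1$. $\Box$

\medskip

{\it Remark}. With $\mathbb{Z}$ in place of $K$, the same proof works for any ring $A$ and gives the upper bound in the main theorem of \cite{BavSyz}. In the arXiv version of that paper the bound is derived from right multiplication by $x-1$ on the first factor of $R\t_AV$. However, $x$ acts as the identity on the cokernel of that map, so that sequence applies only when $(x-1)V=0$.

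\begin{theorem}\label{gldim}
\begin{enumerate}
\item The simple module $V=V(N,\gm)$ has flat and projective dimension $|N|=n-\GK(V)$.
\item ${\rm wdim}(\mS_n)={\rm l.gldim}(\mS_n)={\rm r.gldim}(\mS_n)=n$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Over $\mS_{N'}$, the module $V$ is a direct sum of copies of the projective module $P_{N'}\simeq\mS_{N'}\prod_{i\in N'}e_i$. Applying Proposition \ref{step} once for each $i\in N$ gives $\pd(V)\leq|N|$.

For the lower bound, consider the idempotents $u_k:=1-x^ky^k\in F_1$. They satisfy $u_{k+1}u_k=u_k$, and $u_kx^je=x^je$ for $j<k$. So $F_1=\sum_jx^je\mS_1$ is the increasing union of the right ideals $u_k\mS_1$, and $K[x^{\pm1}]$ is the direct limit of the projective right modules $\mS_1/u_k\mS_1$. Taking tensor products, we see that $L_N$ is a direct limit of projective right $\mS_N$-modules, hence flat.

As $\mS_n$ is free over $\mS_N$, a flat resolution of $V$ over $\mS_n$ is also one over $\mS_N$. The exact functor $L_N\t_{\mS_N}-$ turns it into a flat resolution over $L_N$ of $L_N\t_{\mS_N}V=V$. This $L_N$-module is a nonzero direct sum of copies of $L_N/\gm$. By (L3), the resolution has length at least $|N|$. Thus $|N|\leq\fd(V)\leq\pd(V)\leq|N|$.

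2. Every module is projective over $K$, so $n$ applications of Proposition \ref{step} give ${\rm l.gldim}(\mS_n)\leq n$. Statement 1 with $N=[n]$ gives $n\leq{\rm wdim}(\mS_n)\leq{\rm l.gldim}(\mS_n)$. The anti-automorphism $x_i\leftrightarrow y_i$ shows that the left and right global dimensions agree. $\Box$

\section{The lattice of idempotent ideals of $\mS_n$}

In this section the idempotent ideals are matched with the {\em antichains}, that is, the sets of pairwise incomparable subsets of $[n]$. The number of antichains, the empty one included, is by definition the {\em Dedekind number} $\mathfrak{d}_n$.

Each ideal $\ga_N$ is prime, and it is idempotent because it is generated by idempotents. Moreover, $\ga_M\subseteq\ga_N$ iff $M\subseteq N$. Empty products and intersections of ideals are understood to be $\mS_n$.

\begin{theorem}\label{idem}
\begin{enumerate}
\item The map $\CC\mapsto I(\CC):=\prod_{N\in\CC}\ga_N$ is a bijection from the antichains to the idempotent ideals of $\mS_n$, and $I(\CC)=\bigcap_{N\in\CC}\ga_N$.
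\item The minimal primes over $I(\CC)$ are the $\ga_N$, $N\in\CC$. Up to order, statement 1 gives the only expressions of $I(\CC)$ as a finite product or intersection of pairwise incomparable primes.
\item Under sum and intersection, the idempotent ideals form a distributive lattice with $\mathfrak{d}_n$ elements.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. For an idempotent ideal $I$, let
$$Z(I):=\{N\mid I\subseteq\ga_N\}=\{N\mid I_N=0\}.$$
This is an {\em up-set}: it is closed under passing to larger subsets. By Theorem \ref{main}.(1) each $I_N$ is idempotent, hence is $0$ or $L_N$. So Theorem \ref{main}.(4) reads
\begin{equation}\label{Z}
I=\bigcap_{N\in Z(I)}\ga_N,
\end{equation}
and $Z(I)$ determines $I$. Since ideals commute, $I(\CC)$ is idempotent. Since the $\ga_N$ are prime, $Z(I(\CC))$ is the up-set whose set of minimal elements is $\CC$. Every up-set arises in this way from exactly one antichain, which proves the bijection. The formula for $I(\CC)$ as an intersection is (\ref{Z}) with the redundant terms removed.

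2. If an ideal is a finite product or intersection of pairwise incomparable primes, then every prime over it contains one of them. So they are exactly its minimal primes.

3. If $I$ and $J$ are idempotent, then so are $I+J$ and $IJ$. We have $Z(I+J)=Z(I)\cap Z(J)$ and $Z(IJ)=Z(I)\cup Z(J)$, so $IJ=I\cap J$ by (\ref{Z}). Hence $Z$ is an anti-isomorphism onto the lattice of up-sets, which is distributive. $\Box$

\begin{corollary}\label{idemprime}
For a prime $\gp=\id{N}{\gq}$, each of the following is equivalent to $\gq=0$: $\gp$ is idempotent; $\gp$ is a (possibly empty) sum of height one primes; $\gp$ lies in every maximal ideal.
\end{corollary}

{\it Proof}. By Theorem \ref{idem}.(2), the idempotent primes are the ideals $\id{N}{0}=\ga_N=\sum_{i\in N}\ga_{\{i\}}$. By Theorem \ref{spec}.(2,3), $\gp$ lies in every maximal ideal of $\mS_n$ iff $\gq$ lies in every maximal ideal of $L_{[n]}$. By (L1), this means that $\gq=0$. $\Box$

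\end{document}
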